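# Coplanar states of every period in a nearest-neighbor spin-1/2 chain with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field and numerical studies indicate that a spin-1/2 XXZ chain with a Dzyaloshinskii–Moriya interaction and a transverse field has a coplanar ground state of period 3. We prove that this phase exists. On an explicit open set of couplings, the chain has three quasi-degenerate ground states, long-range order, and a gap that stays open in the thermodynamic limit. We then allow an arbitrarily small in-plane exchange anisotropy and prove that every period $q\ge3$ occurs, with every winding number $p/q$. A translation-invariant chain of two-level systems with nearest-neighbor couplings therefore has infinitely many stable gapped phases. The mechanism is the pinning of an exactly solvable sliding helix.

---

Density waves of period two arise readily from nearest-neighbor interactions. Longer periods are usually obtained from a superlattice, from longer-range couplings, or from a larger local Hilbert space. Any periodic product state and its translates are the gapped ground states of some finite-range Hamiltonian [1], but the range depends on the state. It is natural to ask which periods a uniform spin-1/2 chain can select with nearest-neighbor couplings alone.

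A candidate is the ring of $L$ spins

$$H=\sum_{j=1}^L\Big[\frac{J_x}{4}\sigma^x_j\sigma^x_{j+1}+\frac{J_y}{4}\sigma^y_j\sigma^y_{j+1}+\frac{\Delta}{4}\sigma^z_j\sigma^z_{j+1}+\frac{D}{4}\big(\sigma^x_j\sigma^y_{j+1}-\sigma^y_j\sigma^x_{j+1}\big)+\frac{h_x}{2}\sigma^x_j\Big].\tag{1}$$

For $J_x=J_y=J$ it is an effective model of spin-orbit coupled atoms [2]. Field theory and numerics found Ising orders in its antiferromagnetic regime [3]. For $\Delta<0$, Chu, Hu and Wang [4] found a period-3 "$YX\bar Y$" state by mean-field theory and density matrix renormalization group (DMRG) calculations, and suggested that other periods might be reachable. Commensurate lock-in is known for classical chiral chains [5], and critical fields for periods 2, 3 and 4 were recently derived in helical antiferromagnets [6]. To our knowledge, no phase of Eq. (1) with period larger than two has been established rigorously. In this work, we prove the period-3 phase in the model of Ref. [4], and phases of every period $q\ge3$ for arbitrarily small $J_x-J_y>0$.

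*Pinning of a sliding helix.* Fix coprime integers $p$ and $q\ge3$, and let $Q=2\pi p/q$. The bond operator

$$h^0_j=\tfrac14\big[1-\cos Q\,(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})-\sin Q\,(\sigma^x_j\sigma^y_{j+1}-\sigma^y_j\sigma^x_{j+1})-\sigma^z_j\sigma^z_{j+1}\big]$$

becomes the singlet projector when spin $j$ is rotated about $z$ by $-jQ$. For $\rho=\tanh\lambda$, define

$$h_j=(1-\rho^2)\,e^{\lambda(\sigma^x_j+\sigma^x_{j+1})/2}\,h^0_j\,e^{\lambda(\sigma^x_j+\sigma^x_{j+1})/2}\ \ge0 .$$

Up to a constant, $H_\rho=\sum_jh_j$ is Eq. (1) with

$$\begin{gathered}J_x=\rho^2-\cos Q,\qquad J_y=-(1-\rho^2)\cos Q,\qquad \Delta=-(1-\rho^2),\\ D=-\sqrt{1-\rho^2}\,\sin Q,\qquad h_x=\rho(1-\cos Q).\end{gathered}\tag{2}$$

This is one of the gapless frustration-free chains classified by Bravyi and Gosset [7].

Its kernel on any interval is the image of the symmetric subspace under an invertible product map. It is spanned by helical product states labeled by a unit vector $\mathbf n=(n_\perp\cos\theta,n_\perp\sin\theta,n_z)$. In such a state, spin $j$ points along

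$$\mathbf m_j=\frac{\big(n_\perp\cos\theta_j-\rho,\ \sqrt{1-\rho^2}\,n_\perp\sin\theta_j,\ \sqrt{1-\rho^2}\,n_z\big)}{1-\rho n_\perp\cos\theta_j},\qquad\theta_j=\theta+jQ.\tag{3}$$

We call the expectation of an operator in these states its *symbol*. The unnormalized states are holomorphic in the stereographic coordinate of $\mathbf n$. An operator with zero symbol therefore has zero compression to the kernel.

The helix slides at no energy cost. To pin it, we add $\varepsilon\sum_jV_j$ with

$$V_j=b\,(1+\rho\sigma^x_j)+a\,\sigma^z_j\sigma^z_{j+1},\qquad b=\pm1 .$$

With $y=\rho n_\perp$, the symbol averaged over one period is

$$v(\mathbf n)=\frac{1-\rho^2}{q}\sum_{j=1}^q\Big[\frac{b}{1-y\cos\theta_j}+\frac{a\,n_z^2}{(1-y\cos\theta_j)(1-y\cos\theta_{j+1})}\Big].$$

It is invariant under $n_z\to-n_z$, $\theta\to-\theta$ and $\theta\to\theta+2\pi/q$. Hence the $q$ points with $n_z=0$ and $b\cos q\theta=-1$ are critical. We call them *wells*.

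We fix $a$ by requiring $\partial_{n_z}^2v=\partial_\theta^2v$ at the wells, which removes the creation of long-wavelength magnon pairs. This is a linear equation, and its solution is $a=b\rho^2/2+O(\rho^3)$. For $q\ge4$ we take $b=-\operatorname{sgn}(1+2\cos Q)$, and for $q=3$ we take $b=1$.

**Lemma 1.** For small $\rho>0$, the wells are the only global minima of $v$. In a stereographic coordinate $\xi$ centered at a well, $v=v_{\min}+\kappa_0|\xi|^2+O(|\xi|^4)$ with $\kappa_0>0$.

*Proof.* Only harmonics divisible by $q$ survive the average. With $\chi=2^{1-q}\rho^q$, we have in the $C^2$ norm

$$\frac{v}{1-\rho^2}=U(n_z^2)+b\chi\, n_\perp^q\cos q\theta+O(\rho^{q+2}).$$

The $\theta$-independent part, with $y^2=\rho^2(1-u)$, is

$$U(u)=b\big(1+\tfrac12y^2+\tfrac38y^4+\cdots\big)+au\big(1+(1+\tfrac12\cos Q)y^2+\cdots\big).$$

The choice of $a$ gives

$$U'(0)=\tfrac12q(q-1)\chi+O(\rho^{q+2}),\qquad U''(u)=-\tfrac b4(1+2\cos Q)\rho^4+O(\rho^5).$$

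Thus $U''>0$ on $[0,1]$ for $q\ge4$, and $U''=O(\rho^{q+2})$ for $q=3$. By symmetry, the remainder is critical at the wells and takes the same value at each. If $d$ is the distance to the nearest well, then

$$\frac{v-v({\rm well})}{(1-\rho^2)\chi}\ge\tfrac12q(q-1)n_z^2+1+b\,n_\perp^q\cos q\theta-C\rho^2d^2\ge c\,d^2 .$$

The two reflections make $v$ even in $\xi$, and the choice of $a$ removes the $\xi^2$ term. ∎

*Commensurate phases of the quantum chain.* Let $(\mathbf m_j)$ be a sequence of unit vectors in the $xy$-plane with minimal period $q$. We say that $H$ has a **period-$q$ phase** with this pattern, accuracy $\delta$ and gap $g$ if there are $L_0$ and $c>0$ such that, for all large multiples $L$ of $L_0$:

- (a) The lowest $q$ levels lie within $e^{-cL}$ of each other, and all other levels are at least $g$ higher.
- (b) Their span contains states $\Psi_\nu$, $\nu\in\mathbb Z_q$, with $|\langle\boldsymbol\sigma_j\rangle_{\Psi_\nu}-\mathbf m_{j+\nu}|\le\delta$ for all $j$.
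- (c) For every state in their span there are probabilities $p_\nu$ with $|\langle\sigma_i^\alpha\sigma_j^{\alpha'}\rangle-\sum_\nu p_\nu m^\alpha_{i+\nu}m^{\alpha'}_{j+\nu}|\le\delta$ for all $i\ne j$.

**Theorem 1 (period 3 with $J_x=J_y$).** Let $\delta>0$ and let $\rho>0$ be small enough. Every chain (1) with couplings within $\rho^4$ of

$$J_x=J_y=\tfrac12+\tfrac14\rho^2,\quad D=\tfrac{\sqrt3}{2}\sqrt{1-\rho^2},\quad\Delta=-1+\rho^2+\tfrac98\rho^3,\quad h_x=\tfrac32\rho$$

has a period-3 phase with accuracy $\delta$ and gap at least $\rho^3/|\ln\rho|^{C}$. The pattern has in-plane angles $\pi,\ \pi/3,\ -\pi/3$.

This is the $YX\bar Y$ state of Ref. [4].

**Theorem 2 (every period).** Fix coprime $p$ and $q\ge3$, and a sufficiently small $\rho>0$. Let $\delta>0$ and let $\varepsilon>0$ be small enough. In Eq. (2), shift $\Delta$ by $4a\varepsilon$ and $h_x$ by $2b\rho\varepsilon$. Every chain (1) with couplings within $\varepsilon^2$ of this point has a period-$q$ phase with accuracy $\delta$ and gap at least $\varepsilon/|\ln\varepsilon|^{C}$. The pattern is Eq. (3) at a well, and it winds $p$ times per period.

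Both theorems remain true when any translation-invariant nearest-neighbor term of norm $O(\rho^4)$ or $O(\varepsilon^2)$, respectively, is added.

In Theorem 2 the anisotropy $J_x-J_y=\rho^2(1-\cos Q)$ can be made arbitrarily small, and rational pitches are dense. Thus every point of the ferromagnetic line $\Delta=-\sqrt{J^2+D^2}$, $h_x=0$ is an accumulation point of gapped phases of Eq. (1) with infinitely many different periods.

*A local criterion for order.* The unperturbed chain is gapless, so the usual stability theorems do not apply. We use a criterion that compares a local lower bound with the energy of the product states.

Consider a ring of finite-dimensional *cells* and $q$ product vectors $\Omega_\nu$, called *vacua*. Translation by one cell permutes them cyclically. On one cell, their mutual overlaps are at most $\gamma^{10}$. For an interval $I$ of cells, let $\Pi_I$ project onto the span of the vacua on $I$, and let $\bar\Pi_I=1-\Pi_I$. Let $P_x^\nu$ project onto vacuum $\nu$ in cell $x$.

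**Proposition.** Let $H=\sum_jG_j$, where the $G_j$ are translates of a Hermitian operator on the *window* $I_j=[j,j+R]$, and $2\le R\le\gamma^{-1/4}$. Put $I_j'=[j,j+R-1]$ and $\beta=\gamma^{31/20}$. Assume:

- (i) $G_j\ge(\gamma/R)\bar\Pi_{I'_j}-\beta$ and $\|\Pi_{I_j}G_j\Pi_{I_j}\|\le\beta$.
- (ii) $G_j=\sum_{i=j}^{j+R-1}X_{j,i}+G_j'$ with $\|G'_j\|\le R^{-3}$. Each $X_{j,i}$ is Hermitian, acts on cells $i,i+1$, annihilates the vacua there, and has norm at most $1/R$.

If $\gamma$ is small enough, depending only on $q$, then (a) holds with $g=\gamma/\ln^2\gamma$. Every state in the low-energy space satisfies $\sum_\nu\langle P_x^\nu P_y^\nu\rangle\ge1-o(1)$ for all $x,y$. This space contains states $\Psi_\nu$ with $\langle P^\nu_x\rangle\ge1-o(1)$ for all $x$. Here $o(1)\to0$ as $\gamma\to0$, uniformly in the large ring length.

In our applications a cell is a long string of spins. Matrix elements of one or two spin operators between different vacua of a cell are then negligible, so the last two conclusions give (c) and (b).

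The Supplemental Material proves the Proposition and verifies its hypotheses for both theorems. The expansion follows Yarotsky's treatment of relatively bounded perturbations of a single vacuum [8], combined with Pirogov–Sinai theory [9]. We use exponential weights in the manner of Davies [10] to reach the diffusive length $\gamma^{-1/2}$, a scale known for frustration-free ground states [11]. This permits $\beta$ almost as large as $\gamma^{3/2}$, which both applications need.

*Summary and discussion.* We have proved that the period-3 state of Ref. [4] is a stable phase of the quantum chain, and that Eq. (1) has a gapped coplanar phase for every rational pitch with $q\ge3$. Our regions lie at weak field, and we do not locate the phase boundaries found by DMRG at $h_x/J=1$. The results concern the spin Hamiltonian, not its derivation from an atomic model, and they are stated for lengths divisible by $L_0$. Whether every $q\ge4$ also occurs at exactly $J_x=J_y$ remains open.

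---

## Supplemental Material

We repeatedly use the following consequence of the Cauchy–Schwarz inequality. If $Y$ is Hermitian, $P$ is a projector and $PYP=0$, then for every $\alpha>0$

$$\pm Y\le(\|Y\|+\alpha)(1-P)+\|YP\|^2/\alpha.\tag{S1}$$

We also use that the open Heisenberg ferromagnet on $n$ spins has gap $1-\cos(\pi/n)$ above the symmetric subspace [12].

The letter $\mathsf L$ denotes any quantity bounded by a fixed power of $|\ln\rho|$ in Sec. S1, or of $|\ln\varepsilon|$ in Sec. S2. Cells consist of $r\equiv1\pmod q$ spins, with $r=\mathsf L$ large enough for the overlap condition.

### S1. Proof of Theorem 1

Take $Q=-2\pi/3$ and $E_j=-\frac3{16}(\sigma^x_j\sigma^x_{j+1}-\sigma^y_j\sigma^y_{j+1})$. Up to a constant and terms $O(\rho^4)$ per bond,

$$H=H_\rho+\rho^2\sum_jE_j+\tfrac9{32}\rho^3\sum_j\sigma^z_j\sigma^z_{j+1}.$$

The vacua are the states (3) with $n_z=0$ and $\cos3\theta=-1$.

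*The symbol.* Write $m^+=m^x+im^y$, and define $n^+$ likewise. Equation (3) gives $m^+=n^+-\rho(1-n^xn^+)+O(\rho^2)$. Since $e^{iQ}+e^{2iQ}=-1$, the period average of $\operatorname{Re}(m_j^+m^+_{j+1})$ is $-\frac12\rho\,n_\perp^3\cos3\theta+O(\rho^2)$.

On three consecutive sites, the kernel of $H_\rho$ has dimension four. Let $f$ be the unit vector in it orthogonal to the three vacua, and let $F_j=\frac34|f\rangle\langle f|$. At $\rho=0$, in the rotated frame, $f=(|{\uparrow\uparrow\uparrow}\rangle+|{\downarrow\downarrow\downarrow}\rangle)/\sqrt2$. So $F_j$ has symbol $\frac3{32}(1+3n_z^2+n_\perp^3\cos3\theta)+O(\rho)$. Consequently the four-site operator

$$O^0_j=\tfrac13\sum_{i=j}^{j+2}\big(E_i+\tfrac9{32}\rho\,\sigma^z_i\sigma^z_{i+1}\big)-\rho\big(F_j-\tfrac3{32}\big)$$

has symbol $O(\rho^2)$. The map from compressions to symbols is injective on a space of fixed dimension and continuous in $\rho$. Hence the compression of $O_j^0$ to the kernel has norm $O(\rho^2)$.

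*The gap of the reference chain.* At $\rho=0$, the kernel of $\sum(h_j+F_j)$ on an interval consists of the symmetric vectors whose amplitudes $\psi_k$ for $k$ flipped spins obey $\psi_{k+3}=-\psi_k$. It is therefore the span of the vacua.

Theorem 2 of Ref. [1] gives a gap uniform in the interval for any nonnegative, translation-invariant, finite-range interaction whose kernels on long intervals are spanned by a fixed finite set of product states. On an interval of length $\mathsf L$, turning on $\rho$ changes the operator by $\rho\mathsf L$ and keeps the three deformed vacua in the kernel. Thus on such intervals

$$\sum(h_j+F_j)\ge c\,\bar\Pi.\tag{S2}$$

The same perturbation argument applies to the kernel projector $P_\rho$ of $H_\rho$ on such an interval. It gives $\|P_\rho-P_0\|\le\rho\mathsf L$ and $1-P_\rho\le\mathsf L\sum h_j$.

*Removing the term of order $\rho^2$.* We perform one local Schrieffer–Wolff step [13]. Let $\tau_i=1-2h_i^0$ be the twisted swap, and define

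$$\mathcal DB=\tfrac12\sum_i(B-\tau_iB\tau_i).$$

Since $\tau_iP_0=P_0$, we have $H_0BP_0=(\mathcal DB)P_0$ on any interval extending beyond the support of $B$.

Consider sums $\sum_j\sum_{d\ge1}c_d(\sigma_j^+\sigma^+_{j+d}+{\rm H.c.})$, which include $\sum_jE_j$. On the coefficients $c_d$, $\mathcal D$ acts as the tridiagonal matrix with diagonal $(1,2,2,\dots)$ and off-diagonal entries $-\cos Q=\frac12$. Its spectrum lies in $[\frac12,3]$.

Approximate $x^{-2}$ on this interval by a polynomial of degree $O(|\ln\rho|)$. This gives Hermitian translates $B_j$, of range $O(|\ln\rho|)$ and norm $\mathsf L$, such that $\sum_j\mathcal D^2B_j=\sum_jE_j$ up to coefficients $O(\rho^{10})$.

Put $A_j=-[H_0,B_j]$, which is anti-Hermitian, and

$$O_j=O_j^0+\tfrac13\sum_{i=j}^{j+2}\big(\mathcal D^2B_i-E_i+[H_\rho,A_i]\big).$$

Let $P_\rho$ now refer to a slightly enlarged support of $O_j$. At $\rho=0$ we have $[H_0,A_i]P_0=-(\mathcal D^2B_i)P_0$, so $O_jP_0=0$. Hence $\|O_jP_\rho\|\le\rho\mathsf L$.

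Next, $P_\rho[H_\rho,A_i]P_\rho=0$. Also, the compression of a pair operator is unchanged by a shift of three sites, because its symbol is. The sum of $\mathcal D^2B_i-E_i$ over one period therefore has compression $\rho^{10}\mathsf L$. It follows that $\|P_\rho O_jP_\rho\|\le C\rho^2$.

Set $O'_j=\rho^2(O_j-P_\rho O_jP_\rho)$. Equation (S1) with $\alpha=\rho$ gives

$$\pm O'_j\le\rho\mathsf L\sum h_i+\rho^5\mathsf L,\tag{S3}$$

where the sum runs over the support of $O'_j$.

Choose $r_0\equiv1\pmod3$ of order $|\ln\rho|$ and larger than all these supports. Define the unitary circuit

$$\mathcal U=\prod_{i=1}^{r_0}\ \prod_{j\equiv i\ ({\rm mod}\ r_0)}e^{\rho^2A_j},$$

and take cells of $r=4r_0^2$ spins. Expanding each conjugated local term to first order in $\rho^2$ gives

$$\mathcal U^\dagger H\mathcal U=\sum_j\big(h_j+\rho^3F_j+O'_j\big)+\sum_{{\rm cells}\ x}Y_x+{\rm const}.$$

The $Y_x$ are translates, act on cells $x,x+1$, and have norm $\rho^4\mathsf L$.

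*The windows.* Take $R=3$. Share each $h_j$ and $F_j$ equally among the windows that contain it. Give the window starting at cell $x$ one third of the terms $O'_j$ and $Y$ that start in cells $x,x+1,x+2$.

The vacuum expectation of $Y_x+Y_{x+1}+Y_{x+2}$ is the same for all three vacua, because translation permutes them. We subtract this constant. The remaining compression to the vacua is negligible, since each $Y$ leaves two cells of the window untouched.

By Eqs. (S2) and (S3), the terms other than $Y$ are bounded below by $c\rho^3\bar\Pi-\rho^5\mathsf L$. Applying Eq. (S1) to the $Y$ terms, with $\alpha$ a small multiple of $\rho^3$, gives

$$G\ge c'\rho^3\bar\Pi-\rho^5\mathsf L,$$

with $\Pi G\Pi$ negligible.

Divide $H$ by a suitable $\mathsf L$. Then (ii) holds with $X=0$, and (i) holds with $\gamma=\rho^3/\mathsf L$, because $5/3>31/20$. Finally, $\mathcal U$ changes each spin operator by $\rho^2\mathsf L$, and the pattern (3) is within $O(\rho)$ of the stated one. ∎

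### S2. Proof of Theorem 2

Constants here may depend on $p$, $q$ and $\rho$. The vacua are the states (3) at the wells. We replace $V_j$ by $V_j-v_{\min}$.

*Extending the symbol.* Regard $(\mathbf m_1,\dots,\mathbf m_q)$ as free variables in $(S^2)^q$. Equation (3) describes a surface $\Gamma$ in this space. Let $\zeta_s$ be stereographic coordinates centered at a given well.

We construct a polynomial $\tilde v$ on $(S^2)^q$ with three properties:

1. It equals $q(v-v_{\min})$ on $\Gamma$.
2. It is positive except at the wells.
3. At each well, its quadratic part is a positive-definite Hermitian form in $\zeta$, and its cubic part has no purely holomorphic or antiholomorphic terms.

The surface $\Gamma$ is the graph over $\mathbf m_1$ of a rational map with nonvanishing denominators. Clearing them gives polynomials $y_i$ that cut out $\Gamma$ transversally.

Near a well, regard $\xi$ as a holomorphic function of $\zeta_1$. On $\Gamma$, each $\zeta_s$ is a holomorphic function $\zeta_s(\xi)$. The function

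$$q\kappa_0|\xi|^2+\sum_{s\ge2}|\zeta_s-\zeta_s(\xi)|^2$$

has property 3. By Lemma 1, it agrees with $q(v-v_{\min})$ on $\Gamma$ through third order.

Start from the polynomial extension supplied by $\sum_{j=1}^qV_j$. Its difference from this function is $\sum_iy_i\varphi_i$ plus fourth-order terms, with polynomials $\varphi_i$. Multiply this correction by a polynomial that equals 1 at this well and 0 at the others, through third order. Adding the corrections for all wells gives properties 1 and 3.

Finally, add a large multiple of $\sum_iy_i^2\prod_\nu d_\nu^4$, where $d_\nu$ is the Euclidean distance to well $\nu$. By compactness, this gives property 2.

*A mean-field estimate.* Let $\tilde V$ be a Hermitian operator on $k$ consecutive periods whose expectation is $\tilde v$ when all spins of sublattice $s$ point along $\mathbf m_s$. On $n$ periods, let $\hat V$ be $n$ times the average of $\tilde V$ over all permutations within each sublattice. Let $\mathcal S$ project onto the vectors invariant under these permutations.

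**Lemma 2.** On the range of $\mathcal S$, $\hat V\ge c\,\bar\Pi-Cn^{-2}$ for large $n$.

*Proof.* The argument is a version of the harmonic approximation for mean-field systems [14]. Near well $\nu$, write

$$\tilde v=\prod_s(1+|\zeta_s|^2)^{-k}\sum_{\mathbf a,\mathbf b}p_{\mathbf{ab}}\,\bar\zeta^{\mathbf a}\zeta^{\mathbf b}.$$

Use the basis of magnon occupation numbers above $\Omega_\nu$, with total number $N_\nu$ and annihilation operators $c_s$. At fixed occupations, the term $(\mathbf a,\mathbf b)$ of $\hat V$ is

$$n^{1-(|\mathbf a|+|\mathbf b|)/2}\big[p_{\mathbf{ab}}\,c^{\dagger\mathbf a}c^{\mathbf b}+O(1/n)\big].$$

Property 3 then has two consequences. First, the matrix elements of $\hat V$ converge to those of a number-conserving quadratic operator $\hat V_\nu\ge\kappa N_\nu$, with $\kappa>0$. Second, only terms creating at least four magnons act on the vacuum, so

$$\|\hat V\Omega_\nu\|\le C/n.\tag{S4}$$

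Let $T(\varphi)$ be the integral of $\varphi$ against the coherent-state resolution of the identity. For polynomials of fixed degree, upper and lower symbols differ by $O(1/n)$ [15]. Thus $\hat V=nT(\tilde v)+O(1)$, and in particular $\hat V\ge-C$.

Suppose a unit vector $\psi$ has $\langle\hat V\rangle\le\kappa$. Let $\mathcal B_\nu$ be the ball of radius $\sqrt{K/n}$ around well $\nu$. Since $\tilde v$ grows quadratically away from the wells,

$$\Big\|\psi-\sum_\nu T(1_{\mathcal B_\nu})\psi\Big\|^2\le C/K.$$

The operator $T(1_{\mathcal B_\nu})$ has trace at most $CK^q$, and coherent states in $\mathcal B_\nu$ have $\langle N_\nu\rangle\le CK$. Hence

$$\|1_{N_\nu>K'}\,T(1_{\mathcal B_\nu})\|^2\le CK^{q+1}/K'.$$

So $\psi$ is approximated, uniformly in $n$, by vectors with boundedly many magnons above the wells. These spaces become orthogonal for different wells as $n\to\infty$.

It follows that orthonormal eigenvectors of $\hat V$ with eigenvalues below $\kappa/2$ converge, along a subsequence, to orthonormal eigenvectors of $\bigoplus_\nu\hat V_\nu$. The eigenvalue equation passes to the limit because $\hat V$ changes $N_\nu$ by at most $kq$. The limit operator has only $q$ eigenvectors below $\kappa$. The spectral projector $P_<$ of $\hat V$ below $\kappa/2$ thus has rank at most $q$ for large $n$.

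By Eq. (S4), $\|(1-P_<)\Pi\|=O(1/n)$. So the rank is exactly $q$, and $\|P_<-\Pi\|=O(1/n)$. This gives $\bar\Pi\hat V\bar\Pi\ge\frac\kappa3\bar\Pi$.

The block $\Pi\hat V\Pi$ is exponentially small, since its diagonal vacuum elements vanish. The off-diagonal block is $O(1/n)$ by Eq. (S4). Cauchy–Schwarz completes the proof. ∎

*From the chain to the mean-field operator.* Let

$$W=\sum_{j=1}^{qn}(h_j+\varepsilon V_j),\qquad K_n=\sum_{j=1}^{qn}h_j .$$

For each of the $n$ periods, choose a copy $\tilde V_u$ of $\tilde V$ on $k$ consecutive periods of the window that include it. The sum of $V_j$ over that period, minus $\tilde V_u$, has fixed range and zero symbol. Equation (S1) with a small fixed $\alpha$ gives

$$\pm\varepsilon\Big(\sum_jV_j-\sum_u\tilde V_u\Big)\le\tfrac14K_n+C\varepsilon^2n.\tag{S5}$$

The ordinary swap $\pi_{j,j+q}$ fixes every state (3). On these $q+1$ sites it follows that

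$$1-\pi_{j,j+q}\le C\sum_{i=j}^{j+q-1}h_i.\tag{S6}$$

Any transposition $\pi$ within a sublattice is a product of fewer than $2n$ such swaps, each used at most twice. For a unit vector $\psi$, the triangle and Cauchy–Schwarz inequalities give $\|(1-\pi)\psi\|\le C(n\langle K_n\rangle)^{1/2}$.

Every permuted copy of $\tilde V_u$ is obtained with at most $kq$ transpositions. Therefore

$$\varepsilon\Big|\Big\langle\sum_u\tilde V_u-\hat V\Big\rangle\Big|\le C\varepsilon n^{3/2}\langle K_n\rangle^{1/2}\le\tfrac14\langle K_n\rangle+C\varepsilon^2n^3.\tag{S7}$$

Equation (S6) and the Heisenberg gap give $K_n\ge cn^{-2}(1-\mathcal S)$. Both $\hat V$ and $\Pi$ commute with $\mathcal S$, and $\|\hat V\|\le Cn$. If $\varepsilon n^3$ is small, Eqs. (S5), (S7) and Lemma 2 yield

$$W\ge c\varepsilon\,\bar\Pi_{[1,qn]}-C\big(\varepsilon^2n^3+\varepsilon n^{-2}\big).$$

*The windows.* Choose $R$ divisible by $q$ so that $n=rR/q$ is of order $\varepsilon^{-1/5}$. Put $G=W/R$. Its translates by cells sum to $H$, and

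$$G\ge\frac{c\varepsilon}{R}\bar\Pi_{I'}-\varepsilon^{8/5}\mathsf L .$$

The diagonal vacuum elements of $G$ vanish, and the off-diagonal ones are negligible. The terms $h_j$ supply the $X_{j,i}$. The remainder has norm $\varepsilon\mathsf L\ll R^{-3}$.

After dividing by a suitable $\mathsf L$, (i) and (ii) hold with $\gamma=\varepsilon/\mathsf L$, because $8/5>31/20$. A further term $O(\varepsilon^2)$ per bond changes $G$ by only $\varepsilon^2\mathsf L$. ∎

### S3. Proof of the Proposition: contour weights

*Preparation.* Replace the vacua of each cell by their symmetric orthonormalization. This preserves translation covariance and changes $\Pi_I$ by $O(|I|\gamma^{10})$. Compress each $X$ to the complement of the new vacua and move the difference into $G'$. Then add a constant of order $\beta$ to $G$. We now have

$$G_j\ge(\gamma/R)\bar\Pi_{I'_j},\qquad\|\Pi_{I_j} G_j\Pi_{I_j}\|\le C\beta,\qquad\|G_j'\|\le CR^{-3}.$$

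All $\Pi_I$ are diagonal in one product basis. A bond between two cells is a *defect* unless both cells are in the same vacuum.

Write $\bar G_j=\bar\Pi_{I_j}G_j\bar\Pi_{I_j}$ and decompose

$$G_j=\frac\gamma R\bar\Pi_{I_j'}+k_j+\Phi_j,\qquad k_j=\bar G_j-\frac\gamma R\bar\Pi_{I_j'}\ge0,\qquad\Phi_j=G_j-\bar G_j .$$

Since $G_j\ge0$, Cauchy–Schwarz gives

$$\pm\Phi_j\le\alpha\bar G_j+C\beta/\alpha\qquad(0<\alpha\le1).\tag{S8}$$

Set $t=\gamma^{-1}\ln^2\gamma$ and $\mu=c_0\sqrt\gamma$, with a small constant $c_0$. Let $\ell$ be the least integer $\ell\equiv1\pmod q$ with $\ell\ge\gamma t/4\mu$. Then $\ell\gg R$, and $\Lambda=(\beta\ell t)^{-1/2}\to\infty$ as $\gamma\to0$.

Divide the ring into $M$ blocks of $\ell$ cells, with $M$ divisible by $q$. A window belongs to the block containing its left end. It *protrudes* if it reaches the next block.

Expand $Z={\rm Tr}\,e^{-NtH}$ in a Dyson series in the $k_j$ and $\Phi_j$, and divide imaginary time into $N$ slabs of length $t$. A *box* is one block during one slab. It is *active* if one of the following holds for the windows of its block:

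- **F:** some $\Phi_j$ is inserted during the slab.
- **C:** F fails, but some protruding $k_j$ is inserted.
- **X:** F and C fail, but some window contains a defect at the start of the slab.

**Lemma 3.** Prescribe the set $A$ of active blocks in a slab, and their types. The sum of the corresponding Dyson terms has norm at most $\eta_1^{|A|}$, where $\eta_1\to0$ as $\gamma\to0$.

*Proof.* For each block $B$, multiply its $\Phi_j$ by $z_B$ and its protruding $k_j$ by $s_B\in[0,1]$. Call the result $H(s,z)$. The required operator is obtained from $e^{-tH(s,z)}$ as follows:

- For type F, set $s_B=1$ and take the difference between $z_B=1$ and $z_B=0$.
- For type C, set $z_B=0$ and take the difference between $s_B=1$ and $s_B=0$.
- For all other blocks, set $s_B=z_B=0$ and apply the appropriate diagonal projector at the initial time.

Let $F$ be the set of blocks of type F, and allow complex $|z_B|\le\Lambda$ there. Equation (S8) with $\alpha=1/2\Lambda$ gives

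$${\rm Re}\,H(s,z)\ge\frac{\gamma}{2R}\sum_j\bar\Pi_{I'_j}-\frac{C|F|}{t}.\tag{S9}$$

Select a maximal set $A_*\subset A\setminus F$ of blocks at distance at least 5 from each other and from $F$. Then $|A|\le9(|F|+|A_*|)$.

For a selected block of type C, write the difference as $\int_0^1ds_B\,\partial_{s_B}$. By Duhamel's formula, the derivative inserts the sum of its protruding $k_j$ at some time $\tau_B\in[0,t]$. This insertion has norm at most $CR$. For a selected block of type X, the defect projector is an insertion at $\tau_B=0$.

For $B\in A_*$, let $P_n$ be the vacuum projector of the union of its windows, enlarged by $n$ cells on each side. These projectors decrease with $n$. Let $d_B=\sum_{n=0}^{\ell-1}P_n$, which measures the distance to the nearest defect. Each insertion is supported on $d_B=0$ on both sides.

Define the diagonal weight $f=\sum_{B\in A_*}f_B$ by

$$f_B(\tau)=\begin{cases}\big(\gamma\tau/8-\mu d_B\big)_+,&\tau<\tau_B,\\[2pt]-\big(\gamma(t-\tau)/8-\mu d_B\big)_+,&\tau>\tau_B.\end{cases}$$

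It vanishes at both ends of the slab and drops by $\gamma t/8$ across the insertion. At other times, $\partial_\tau f_B\le\frac\gamma8\,1_{d_B<\ell}$.

We next bound the effect of conjugating by $e^f$. The $\Phi_j$ that are present, and all diagonal terms, commute with $f$. Every other term $X$ annihilates the vacua on its support. Such a term is either a two-cell operator from (ii), or $\bar\Pi G_j'\bar\Pi$. Let $|X|$ be its length.

The term $X$ commutes with $P_n$ unless it contains an end cell of the $n$th interval. The exceptional $n$ form a range $[n_1,n_2]$ of at most $|X|$ values. Now $f_B$ is a constant plus $\sum_{n\le\ell/2}c_nP_n$ with $|c_n|\le\mu$, and $\mu|X|\ll1$. Therefore

$${\rm Re}(e^fXe^{-f})-X=(\cosh{\rm ad}_f-1)X\ \ge\ -C\mu^2|X|^2\|X\|\,1_{n_1\le d_B\le n_2+1}.$$

For a given value of $d_B$, only terms containing one of four cells contribute. By (ii), $\sum|X|^2\|X\|\le C$ over the terms containing any one cell. For small $c_0$, the total error is thus at most $\frac\gamma8\sum_{B\in A_*}1_{d_B<\ell}$.

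Each defect lies in $R-1\ge R/2$ of the intervals $I'_j$, and the regions of distinct selected blocks are more than $R$ apart. So the first term of Eq. (S9) is at least $\frac\gamma4\sum_{B\in A_*}1_{d_B<\ell}$. Combining these bounds,

$${\rm Re}\big(e^fH(s,z)e^{-f}\big)-\partial_\tau f\ge-C|F|/t .$$

Between insertions, the norm of the weighted vector $e^{f(\tau)}\psi(\tau)$ therefore grows by at most $e^{C|F|}$ in total. Each selected block contributes at most $CRt\,e^{-\gamma t/8}$, including the time integral. This tends to zero, since $\gamma t=\ln^2\gamma$.

Each unselected block of type C costs a factor 2. The bound is uniform for $|z_B|\le\Lambda$, so the Schwarz lemma gives a factor $2/\Lambda$ for each difference in $z_B$. The norm is at most

$$2^{|A|}\,(C/\Lambda)^{|F|}\,\big(CRt\,e^{-\gamma t/8}\big)^{|A_*|}.$$

Together with $|A|\le9(|F|+|A_*|)$, this proves the lemma. ∎

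*Contours.* Suppose a box and its left neighbor are inactive. Its block then starts in a vacuum and no inserted term can change it, so it stays there throughout the slab.

Let $S$ be the set of boxes within $\ell^\infty$ distance 1 of an active box. Each box outside $S$ carries a vacuum label and contributes weight 1. Adjacent boxes outside $S$ have equal labels.

Every factor in a Dyson term, and every activity condition, involves only neighboring boxes. With $S$ and the outside labels fixed, the sum therefore factorizes over the $\ell^\infty$-connected components of $S$. Such a component $Y$, with its boundary labels, is a *contour*. Let $\omega(Y)$ be its weight.

At least $|Y|/9$ boxes of $Y$ are active, and there are at most $4^{|Y|}$ assignments of types. For each assignment, the weight is the trace of a product of slab operators and diagonal projectors.

Take this trace at a slab that meets $Y$ in the fewest boxes. It runs over at most $\mathcal N^{|Y|/N}$ states, where $\mathcal N$ is the dimension of a block. This is at most $2^{|Y|}$ for large $N$. Lemma 3 then gives

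$$|\omega(Y)|\le\eta^{|Y|},\qquad\eta\to0\ \text{ as }\gamma\to0.\tag{S10}$$

The same bound holds for the joint weight of several components. It also holds if diagonal operators of norm at most 1 are inserted at slab boundaries.

The weights are invariant under time shifts. Since $\ell\equiv1\pmod q$, they are also invariant under a shift by one block combined with a cyclic shift of labels.

### S4. Proof of the Proposition: spectrum and order

We use the Kotecký–Preiss theorem [16] in the following form. Suppose a hard-core gas of connected lattice sets has complex weights bounded by $\eta^{|Y|}$, with $\eta$ small. Then its partition function is nonzero, and its logarithm is an absolutely convergent sum over clusters. The clusters of total size at least $s$ that contain or surround a given box contribute at most $(C\eta)^s$. The remaining steps are the symmetric case of the argument in Ref. [9].

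*All phases are stable.* Let $Z_\nu(\mathcal V)$ be the contour partition function in a planar region $\mathcal V$ with exterior label $\nu$. Resumming interiors turns it into a hard-core gas with weights

$$K(Y)=\omega(Y)\prod_{\nu'}\frac{Z_{\nu'}({\rm Int}_{\nu'}Y)}{Z_\nu({\rm Int}_{\nu'}Y)} .$$

We show $|K(Y)|\le(C\eta)^{|Y|}$ by induction on the volume enclosed by $Y$. Keep only contours of smaller volume. Their cluster expansion gives

$$\ln Z_\nu(\mathcal V)=-e_0|\mathcal V|+O(\eta|\partial\mathcal V|).$$

Here $e_0$ is the free energy averaged over $q$ consecutive blocks, and the $q$-periodic variation is absorbed in the boundary term. By covariance, $e_0$ does not depend on $\nu$. The product of ratios is thus at most $e^{|Y|}$, which closes the induction. From now on $e_0$ includes all contours.

*The torus.* Take $N\in\{M,2M,3M\}$, and call a contour small if its diameter is below $M/3$. Configurations with only small contours have one exterior label. For small $\eta$, each label contributes $e^{-e_0MN}[1+O(e^{-4M})]$.

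In any other configuration, let $Y$ be the union of the large contours. Resum the small contours in each component of its complement. By Eq. (S10) and the cluster expansion, the result is at most $C|e^{-e_0MN}|(C\eta)^{|Y|}$. Every component of $Y$ has at least $M/3$ boxes, so the sum over $Y$ is $|e^{-e_0MN}|\,O(e^{-4M})$.

Since $Z>0$, we obtain with $E_*=M\,{\rm Re}\,e_0/t$

$${\rm Tr}\,e^{-Nt(H-E_*)}=q+O(e^{-4M}).$$

*The spectrum.* Let $x_i=e^{-Mt(E_i-E_*)}$, where $E_i$ are the eigenvalues of $H$. The three choices of $N$ give $\sum_ix_i^k=q+O(e^{-4M})$ for $k=1,2,3$. Hence

$$\sum_ix_i(1-x_i)^2=O(e^{-4M}).$$

The $x_i\le\frac12$ sum to $O(e^{-4M})$. All others equal $1+O(e^{-2M})$, so there are exactly $q$ of them. This proves (a) with gap at least $1/t$.

*Long-range order.* Take $N=M$. At time zero, insert two diagonal operators on cells $x$ and $y$, with eigenvalues in $[\frac12,1]$. Let their values in vacuum $\nu$ be $u_\nu$ and $u_\nu'$. In each $Z_\nu(\mathcal V)$, divide by these values for the insertions lying in $\mathcal V$.

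Only contours that contain or surround a marked box change their weight. The preceding induction still closes, with an additional bounded factor for these contours. The logarithm of each $Z_\nu$ changes by $O(\eta)$. The Gibbs expectation of the inserted product is therefore

$$\frac1q\sum_\nu u_\nu u_\nu'+O(\eta).$$

Taking linear combinations gives $\langle P^\nu_xP_y^{\nu'}\rangle=\delta_{\nu\nu'}/q+O(\eta)$, uniformly in $x$ and $y$.

Let $P$ project onto the $q$ lowest levels. The Gibbs state is exponentially close to $P/q$. Because $1-\sum_\nu P_x^\nu P_y^\nu$ is a positive operator, its expectation is $O(\eta)$ in every state in the range of $P$.

*Symmetry-broken states.* Let $\bar P^\nu$ be the average of $P_x^\nu$ over all cells. The double commutator $[\bar P^\nu,[H,\bar P^\nu]]$ has norm $O(1/M)$ at fixed $\gamma$. Together with the gap, this gives $\|(1-P)\bar P^\nu P\|\to0$ as $M\to\infty$.

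By the preceding paragraph, $X_\nu=P\bar P^\nu P$ then satisfies $X_\nu-X_\nu^2=O(\eta)$ and ${\rm Tr}\,X_\nu=1+O(\eta)$ for large $M$. So $X_\nu$ has an eigenvector $\Psi_\nu$ with eigenvalue $1-O(\eta)$.

The labels of any two cells agree with probability $1-O(\eta)$ in this state. Hence $\langle P_x^\nu\rangle_{\Psi_\nu}=1-O(\eta)$ for every $x$. ∎
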